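\documentclass[leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pos}{\mathcal{P}^+_X}
\newcommand{\Kah}{\mathcal{C}_X}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Destabilizing curves and the Hodge index theorem]{Destabilizing curves on K\"ahler surfaces via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khalid and Sj\"ostr\"om Dyrefelt that finitely many curves decide the solvability of the J-equation, the deformed Hermitian Yang-Mills equation and the Z-critical equation on a compact K\"ahler surface, uniformly over compact sets of data. The proof does not use Zariski or Siu decomposition. It includes the bound $k\rho(X)$ on the number of curves over the strict convex hull of $k$ pseudoeffective classes. An example shows that this bound is false over the closed convex hull.
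\end{abstract}

\maketitle

\section{Introduction}

\noindent Numerical criteria for the solvability of geometric PDE usually consist of infinitely many inequalities, and one would like to know how many of these are needed. Let $X$ be a connected compact K\"ahler surface with Picard number $\rho(X)$, and let $\#$ stand for the J-equation, the deformed Hermitian Yang-Mills (dHYM) equation or the rank one Z-critical equation. Each admissible cohomological datum $d$ for $\#$ determines a class $\tau_\#(d)\in H^{1,1}(X,\RR)$, and the equation itself depends on a lift of $d$ to differential forms. These notions are recalled in Sections \ref{sec:JdHYM} and \ref{sec:Z}. By work of Chen \cite{Chen}, Jacob-Yau \cite{JY} and Dervan-McCarthy-Sektnan \cite{DMS}, solvability amounts to the positivity of $\tau_\#(d)$ on all curves. Here and below, curves are reduced and irreducible.

Khalid and Sj\"ostr\"om Dyrefelt \cite[Theorem 1.1 and Lemma 3.4]{KSD} reduced this criterion to a finite one. The aim of this note is to give a simpler proof of their theorem.

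\begin{theorem}\label{thm:main}
Let $K$ be a compact set of admissible data for $\#$, and let $\V_K$ be the set of curves $E\subseteq X$ such that $\tau_\#(d)\cdot E\leq 0$ for some $d\in K$.
\begin{enumerate}
\item The set $\V_K$ is finite, and its elements have negative self-intersection.
\item For every $d\in K$ and every lift of $d$, the equation $\#$ is solvable if and only if $\tau_\#(d)\cdot E>0$ for all $E\in\V_K$.
\item Suppose that $\tau_\#(K)$ lies in the strict convex hull of $k$ pseudoeffective classes, or in the closed convex hull of $k$ big classes. Then $|\V_K|\leq k\rho(X)$, and $|\V_K|\leq k\rho(X)-k$ if $X$ is projective.
\end{enumerate}
\end{theorem}

\noindent The idea is that a linear relation between destabilizing curves would produce a non-zero effective divisor $A$, supported on those curves, with $A^2\geq0$. Since $\tau_\#(d)$ lies in the positive cone, the Hodge index theorem would then give $\tau_\#(d)\cdot A>0$, which is absurd.

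\begin{remark}\label{rem:intro}
\begin{enumerate}
\item The proof in \cite{KSD} first shows that $\tau_\#(d)$ is big, by the duality of the nef and pseudoeffective cones. It then finds the destabilizing curves in the negative part of Boucksom's Zariski decomposition \cite{Bou} of a nearby class. This relies on currents with minimal singularities and on the description of modified nef classes and exceptional families on surfaces. We use none of these.
\item We quote three classical results, all of which are also used in \cite{KSD}: the Hodge index theorem, the Buchdahl-Lamari criterion and Yau's theorem. The finiteness statement (1) needs only the first, and the bound (3) only the first two.
\item The \emph{strict} convex hull consists of the convex combinations with all coefficients positive. It is the hull in \cite[Lemma 3.4]{KSD}, where the bound is derived, but the word `strict' does not appear in \cite[Theorem 1.1]{KSD}. The next result shows that it has to be understood there. For the closed hull of pseudoeffective classes a weaker bound holds, see Remark \ref{rem:closed}.
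\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:example}
Let $\#$ be the J-equation or the dHYM equation. There exist a projective surface $X$ with $\rho(X)=10$ and a finite set $K$ of admissible data such that $\tau_\#(K)$ lies in the closed convex hull of $k=240$ pseudoeffective classes, while any set of curves that can replace $\V_K$ in Theorem \ref{thm:main}(2) has at least $6720>k\rho(X)$ elements.
\end{proposition}

\subsection{The J-equation and the deformed Hermitian Yang-Mills equation}\label{sec:JdHYM}
For both equations an admissible datum is a pair $d=(\beta,\alpha)$ of K\"ahler classes, and a lift is a K\"ahler form $\theta\in\beta$. The J-equation asks for a K\"ahler form $\chi\in\alpha$ with
\begin{equation}\label{eq:J}
2\theta\wedge\chi=c\chi^2,\qquad c:=\frac{2\alpha\cdot\beta}{\alpha^2}.
\end{equation}
The dHYM equation asks for a smooth real $(1,1)$-form $\chi\in\alpha$ with
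\begin{equation}\label{eq:dHYM}
\operatorname{Im}\left(e^{-\ii\Theta}(\theta+\ii\chi)^2\right)=0,\qquad \Theta:=\arg\int_X(\beta+\ii\alpha)^2\in(0,\pi).
\end{equation}
Writing $b:=\cot\Theta=(\beta^2-\alpha^2)/(2\alpha\cdot\beta)$, the associated classes are
$$
\tau_{\mathrm J}(d):=c\alpha-\beta,\qquad \tau_{\mathrm{dHYM}}(d):=\alpha+b\beta.
$$
In these two cases Theorem \ref{thm:main} gives \cite[Theorems 5.3 and 1.4]{KSD}.

\subsection{The Z-critical equation}\label{sec:Z}
Here a datum $d$ consists of a K\"ahler class $\beta$, numbers $\rho_0,\rho_1,\rho_2\in\CC^*$, classes $U_j\in H^{j,j}(X,\RR)$ for $j=1,2$, and a class $\alpha\in H^{1,1}(X,\RR)$. Put
$$
Z:=\int_X(\rho_0+\rho_1\beta+\rho_2\beta^2)(1+U_1+U_2)e^{\alpha},\qquad c_j:=\operatorname{Im}(\overline Z\rho_j).
$$
When $c_0\neq0$, put also $a_j:=c_j/c_0$ and $\sigma:=\alpha+U_1+a_1\beta$. We call $d$ admissible if $c_0\neq0$ and $\sigma^2>0$. This is the positive volume condition of \cite{KSD}; the usual conditions on the arguments of the $\rho_j$ will not be needed. By the Hodge index theorem $\sigma\cdot\beta\neq0$, and one sets
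$$
\tau_{\mathrm Z}(d):=s\sigma,\qquad s:=\operatorname{sign}(\sigma\cdot\beta).
$$
A lift of $d$ is a choice of a K\"ahler form $\theta\in\beta$ and of smooth real $(j,j)$-forms $u_j\in U_j$ satisfying the volume form hypothesis of \cite{DMS}, namely
\begin{equation}\label{eq:vol}
v_{\mathrm Z}:=(u_1+a_1\theta)^2-2\left(u_2+a_1\theta\wedge u_1+a_2\theta^2\right)>0.
\end{equation}
Lifts always exist (Remark \ref{rem:lifts}). The Z-critical equation asks for a smooth real $(1,1)$-form $\chi\in\alpha$ with
\begin{equation}\label{eq:Z}
\operatorname{Im}\left(\overline Z\,\left[(\rho_0+\rho_1\theta+\rho_2\theta^2)\wedge(1+u_1+u_2)\wedge e^{\chi}\right]^{2,2}\right)=0.
\end{equation}
If $\alpha=c_1(L)$, then by the $\partial\bar\partial$-lemma the forms $\chi\in\alpha$ are exactly the Chern forms of Hermitian metrics on $L$. So in this case Theorem \ref{thm:main} gives \cite[Theorems 1.9 and 3.13]{KSD}. Part (1) implies in particular that the walls $\{d:\tau_\#(d)\cdot E=0\}$ form a locally finite family.

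\subsection{Relation to earlier work}
Finite sets of negative curves were attached to the J-equation by Song-Weinkove \cite[Proposition 4.5]{SW}, by means of Siu decomposition. Results in higher dimension that follow \cite{KSD} rest on non-K\"ahler loci \cite{KSD2} or on mass concentration \cite{SSD,Liu2}.

The devices we use are old. Sorting a linear relation by the signs of its coefficients is the textbook proof that simple roots are independent. For divisors, arguments of this kind belong to the construction of the Zariski decomposition \cite{Zar,Fuj}; see \cite{BCK} for an account in terms of linear algebra. Proposition \ref{prop:key} below is a variant of the fact, used there, that the curves meeting a pseudoeffective divisor negatively span a negative definite subspace, and of Boucksom's result that exceptional families are linearly independent \cite[Proposition 3.11]{Bou}. The neighbourhoods in Lemma \ref{lem:finite} are those used by Bauer-K\"uronya-Szemberg \cite[Section 1]{BKS} for the local finiteness of Zariski chambers. The reductions to a Monge-Amp\`ere equation come from \cite{Chen,JY,DMS}, and the observation that $\tau_\#(d)$ lies in the positive cone is taken from \cite{KSD}.

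Closest to our approach are the recent papers of Liu \cite{Liu1}, Fu-Zhang \cite{FZ} and Fu-Yau-Zhang-Zhang \cite{FYZZ}, which go beyond surfaces. For a fixed semistable datum, they bound the number of destabilizing divisors by $\rho(X)$ by proving an inequality for modified nef classes and then applying Boucksom's independence result. The point of this note is that on a surface the independence can be read off directly from the intersection form, without semistability, and that the whole of Theorem \ref{thm:main} follows from it.

\subsection{Outline of the paper}
Section \ref{sec:prelim} states the classical results that we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:example} proves Proposition \ref{prop:example} and plays no part in the proof of the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Positive cones in cohomology}
We use the same symbol for a divisor and its class. Classes of curves lie in the subspace $NS(X)_\RR\subseteq H^{1,1}(X,\RR)$, which has dimension $\rho(X)$, and distinct curves intersect non-negatively. The K\"ahler classes form an open cone $\Kah$. A class is \emph{pseudoeffective} if it contains a closed positive current, in which case it pairs non-negatively with K\"ahler classes. It is \emph{big} if it is the sum of a K\"ahler class and a pseudoeffective class.

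Let $\kappa$ be a K\"ahler class. The \emph{positive cone} is the open set
$$
\Pos:=\{\gamma\in H^{1,1}(X,\RR):\gamma^2>0,\ \gamma\cdot\kappa>0\}\supseteq\Kah.
$$
The Hodge index theorem says that the intersection form is negative definite on $\kappa^\perp\subseteq H^{1,1}(X,\RR)$. It has the familiar consequence
\begin{equation}\label{eq:HI}
\gamma\in\Pos,\quad \delta^2\geq0,\quad\delta\cdot\kappa>0\qquad\Longrightarrow\qquad\gamma\cdot\delta>0.
\end{equation}
Indeed, normalize $\kappa^2=1$ and write $\gamma=m\kappa+x$ and $\delta=n\kappa+y$ with $x,y\in\kappa^\perp$. For the norm $|x|=\sqrt{-x^2}$ we have $m>|x|$, $n\geq|y|$ and $n>0$, so $\gamma\cdot\delta\geq mn-|x||y|>0$. In particular $\Pos$ does not depend on $\kappa$.

\subsection{K\"ahler classes and volume forms}

\begin{theorem}[{Buchdahl \cite[Corollary 15]{Buch}, Lamari \cite[Theorem 5.3]{Lam}}]\label{thm:BL}
A class in $\Pos$ that is positive on every curve is K\"ahler.
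\end{theorem}

\begin{theorem}[Yau \cite{Yau}]\label{thm:Yau}
If $\tau$ is a K\"ahler class and $v$ is a smooth positive volume form with $\int_Xv=\tau^2$, then $\psi^2=v$ for some K\"ahler form $\psi\in\tau$.
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

\noindent For a class $\tau$, let $\D_\tau$ be the set of curves $E$ with $\tau\cdot E\leq0$. For a set $T$ of classes, let $\D_T:=\bigcup_{\tau\in T}\D_\tau$. Put $r:=\rho(X)-1$ if $X$ is projective and $r:=\rho(X)$ otherwise.

\subsection{Linear independence of destabilizing curves}

\begin{proposition}\label{prop:key}
Let $\tau=\gamma+\eta$ with $\gamma\in\Pos$ and $\eta$ pseudoeffective (possibly zero), and let $\kappa$ be any K\"ahler class. Then $\kappa$ and the curves in $\D_\tau$ form a linearly independent family in $H^{1,1}(X,\RR)$. In particular $|\D_\tau|\leq r$.
\end{proposition}

\begin{proof}
Sorting the terms of a non-trivial relation by sign, we get an equality of classes
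$$
A=B+t\kappa,\qquad t\geq0,
$$
where $A$ and $B$ are non-negative combinations of curves in $\D_\tau$ with no common component. Since $A$, $B$ and $t$ do not all vanish, pairing with $\kappa$ gives $A\cdot\kappa>0$. No curve $C$ is a component of both $A$ and $B$, so one side of the equality or the other shows that $A\cdot C\geq0$. Hence $A^2\geq0$, and \eqref{eq:HI} gives $\gamma\cdot A>0$.

We also have $\eta\cdot A\geq0$. This is trivial if $\eta=0$. In general, for every $\eps>0$ the class $A+\eps\kappa$ lies in $\Pos$ and is positive on curves, so it is K\"ahler by Theorem \ref{thm:BL}, and $\eta\cdot(A+\eps\kappa)\geq0$. Thus $\tau\cdot A>0$, which is impossible because all components of $A$ lie in $\D_\tau$.

The bound follows because the curves lie in $NS(X)_\RR$, where $\kappa$ can be chosen as well if $X$ is projective.
\end{proof}

\subsection{Finiteness in compact sets and the cardinality bound}

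\begin{lemma}\label{lem:finite}
If $T\subseteq\Pos$ is compact, then $\D_T$ is a finite set of curves of negative self-intersection.
\end{lemma}

\begin{proof}
The open sets $\gamma+\Kah$ with $\gamma\in\Pos$ cover $\Pos$, since $\tau\in\Pos$ implies $\tau-\eps\kappa\in\Pos$ for small $\eps>0$. Finitely many of them cover $T$. If $\tau\in\gamma+\Kah$, then $\D_\tau\subseteq\D_\gamma$, and $\D_\gamma$ is finite by Proposition \ref{prop:key} with $\eta=0$. Finally, a curve with $E^2\geq0$ is not in $\D_T$, by \eqref{eq:HI}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\eta_1,\dots,\eta_k$ be pseudoeffective classes, and let $T\subseteq\Pos$ consist of classes $\sum_jt_j\eta_j$ with $t_j\geq0$. Suppose either that the $\eta_j$ are all big, or that for each class in $T$ the $t_j$ can all be taken positive. Then $|\D_T|\leq kr$.
\end{lemma}

\begin{proof}
In the first case $\D_T\subseteq\bigcup_j\D_{\eta_j}$, and Proposition \ref{prop:key} applies to each $\eta_j$.

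In the second case we may assume $T\neq\emptyset$ and fix $\gamma\in T$. If $E\in\D_T$, then either $\eta_j\cdot E<0$ for some $j$, or $\eta_j\cdot E=0$ for all $j$ and hence $\gamma\cdot E=0$. Either way $E\in\bigcup_j\D_{\eps\gamma+\eta_j}$ for all small $\eps>0$. Any finite subset of $\D_T$ therefore lies in one such union, which has at most $kr$ elements by Proposition \ref{prop:key}.
\end{proof}

\begin{remark}\label{rem:closed}
The first case is the argument of \cite[Lemma 3.4]{KSD}. The perturbation in the second case is needed because $\D_{\eta_j}$ can be infinite when $\eta_j$ is not big, as for the fibre class of a fibration. The closed convex hull of $k$ pseudoeffective classes is the union of the strict hulls of their non-empty subsets. Summing over these subsets gives $|\D_T|\leq 2^{k-1}kr$ for any $T\subseteq\Pos$ in the closed hull.
\end{remark}

\subsection{Proof of the main theorem for the three equations}

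\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an admissible datum $d$ and a lift, and write $\tau=\tau_\#(d)$. On completing the square, each of \eqref{eq:J}, \eqref{eq:dHYM} and \eqref{eq:Z} becomes a non-zero constant multiple of the equation $\psi^2-v=0$, with $\psi$ and $v$ as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\# & \psi & v & \text{pairing with a K\"ahler class}\\ \hline
\mathrm J & c\chi-\theta & \theta^2 & \tau\cdot\alpha=\alpha\cdot\beta\\
\mathrm{dHYM} & \chi+b\theta & (1+b^2)\theta^2 & \tau\cdot\alpha=\frac12(\alpha^2+\beta^2)\\
\mathrm Z & s(\chi+u_1+a_1\theta) & v_{\mathrm Z} & \tau\cdot\beta=|\sigma\cdot\beta|
\end{array}
$$
As $\chi$ runs through the smooth real $(1,1)$-forms in $\alpha$, the form $\psi$ runs through those in $\tau$. By the definitions of $c$, $\Theta$ and $Z$, each equation holds after integration over $X$, so $\tau^2=\int_Xv>0$. Together with the last column, this gives $\tau\in\Pos$.

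The map $\tau_\#$ is continuous, the sign $s$ being locally constant. So $T:=\tau_\#(K)$ is a compact subset of $\Pos$, and $\V_K=\D_T$. Parts (1) and (3) are now Lemmas \ref{lem:finite} and \ref{lem:count}.

For (2), let $d\in K$. If $\psi^2=v$, then at each point the two eigenvalues of $\psi$ have positive product. As $X$ is connected, $\psi$ or $-\psi$ is K\"ahler, and $\tau\in\Pos$ excludes the latter. So $\tau$ is positive on every curve. Conversely, if $\tau$ is positive on the curves in $\V_K$, then it is positive on all curves, by the definition of $\V_K$. Theorems \ref{thm:BL} and \ref{thm:Yau} give a K\"ahler form $\psi\in\tau$ with $\psi^2=v$, and hence a solution $\chi$. For the J-equation, $\chi=(\psi+\theta)/c$ is K\"ahler, as required.
\end{proof}

\begin{remark}\label{rem:lifts}
Two complements from \cite{KSD} can be seen in the same computation. If $\alpha^2>\beta^2$, then $b<0$, so the dHYM solution $\chi=\psi-b\theta$ is K\"ahler. For the Z-critical equation, $\int_Xv_{\mathrm Z}=\sigma^2>0$ holds for arbitrary representatives $\theta,u_1,u_2$, so \eqref{eq:vol} can be achieved by adding an exact form to $u_2$.
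\end{remark}

\section{Example for the closed convex hull: Blowup of $\mathbb P^2$ in nine points}\label{sec:example}

\noindent Let $X$ be the blowup of $\mathbb P^2$ in the base points of a general pencil of cubics. Then $\rho(X)=10$, and $X\to\mathbb P^1$ is an elliptic fibration with irreducible fibres of class $F=-K_X$. By Shioda \cite[Theorem 8.6 and Section 10]{Shi}, the group of sections with the height pairing is the root lattice $\mathsf E_8$, and the section $C_w$ corresponding to $w\in\mathsf E_8$ satisfies $|w|^2=2+2\,C_w\cdot C_0$. Translation by a section is an automorphism of $X$, so
\begin{equation}\label{eq:sections}
C_u\cdot C_w=\tfrac12|u-w|^2-1\qquad\text{for all }u,w\in\mathsf E_8.
\end{equation}
Every curve $E$ with $E^2<0$ is a section. Indeed, it is not a fibre, so $F\cdot E\geq1$, while adjunction gives $F\cdot E\leq E^2+2\leq1$.

\begin{proof}[Proof of Proposition \ref{prop:example}]
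The lattice $\mathsf E_8$ has $240$ roots, that is, vectors $p$ with $|p|^2=2$. Our pseudoeffective classes are the $240$ classes $C_{2p}$. Each root has inner product $1$ with exactly $56$ roots, so there are $240\cdot56/2=6720$ unordered pairs $\{p,q\}$ of roots with $\langle p,q\rangle=1$. Their sums are distinct: if $p+q=p'+q'$, then $\langle p',p\rangle+\langle p',q\rangle=3$, so one of the two terms equals $2$ and $p'\in\{p,q\}$.

For each such pair put $\tau_{pq}:=\frac12(C_{2p}+C_{2q})$. Since $|p-q|^2=2$, formula \eqref{eq:sections} and the parallelogram law give
$$
\tau_{pq}\cdot C_w=\tfrac14\left(|2p-w|^2+|2q-w|^2\right)-1=\tfrac12|p+q-w|^2.
$$
Taking $w=2p$ and $w=2q$ shows that $\tau_{pq}^2=1$, so the effective class $\tau_{pq}$ lies in $\Pos$. By \eqref{eq:HI} it is positive on all curves of non-negative self-intersection. Hence $\tau_{pq}$ vanishes on $C_{p+q}$ and is positive on every other curve.

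Let $\beta$ be a K\"ahler class. By Theorem \ref{thm:BL} the class $\alpha:=\tau_{pq}+\beta$ is K\"ahler, so $d_{pq}:=(\beta,\alpha)$ is admissible. For the J-equation, normalize $\beta^2=1$; then $\alpha^2=2\alpha\cdot\beta$, so $c=1$. For the dHYM equation, normalize $\beta^2=\frac12$; then $\alpha^2-\beta^2=2\alpha\cdot\beta$, so $b=-1$. In both cases $\tau_\#(d_{pq})=\tau_{pq}$.

Let $K$ be the set of all $d_{pq}$. By Theorem \ref{thm:main}(2) the equation has no solution at $d_{pq}$, and $C_{p+q}$ is the only curve that detects this. A set of test curves for $K$ must therefore contain all $6720$ curves $C_{p+q}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK} T. Bauer, M. Caib\u{a}r, G. Kennedy, Zariski decomposition: a new (old) chapter of linear algebra, Amer. Math. Monthly 119 (2012), 25--41.

\bibitem{BKS} T. Bauer, A. K\"uronya, T. Szemberg, Zariski chambers, volumes, and stable base loci, J. Reine Angew. Math. 576 (2004), 209--233.

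\bibitem{Bou} S. Boucksom, Divisorial Zariski decompositions on compact complex manifolds, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 45--76.

\bibitem{Buch} N. Buchdahl, On compact K\"ahler surfaces, Ann. Inst. Fourier (Grenoble) 49 (1999), 287--302.

\bibitem{Chen} X.X. Chen, On the lower bound of the Mabuchi energy and its application, Int. Math. Res. Not. (2000), no. 12, 607--623.

\bibitem{DMS} R. Dervan, J.B. McCarthy, L.M. Sektnan, $Z$-critical connections and Bridgeland stability conditions, arXiv:2012.10426.

\bibitem{FYZZ} J. Fu, S.-T. Yau, D. Zhang, Z. Zhang, Divisorial rigidity and regularity of boundary cases for the supercritical LYZ equation, Preprint arXiv:2609.25553.

\bibitem{FZ} J. Fu, Z. Zhang, Boundary cases of the $J$-equation: divisorial rigidity and a global $C^0$ estimate, Preprint arXiv:2608.29736.

\bibitem{Fuj} T. Fujita, On Zariski problem, Proc. Japan Acad. Ser. A Math. Sci. 55 (1979), 106--110.

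\bibitem{JY} A. Jacob, S.-T. Yau, A special Lagrangian type equation for holomorphic line bundles, Math. Ann. 369 (2017), 869--898.

\bibitem{KSD} S. Khalid, Z. Sj\"ostr\"om Dyrefelt, The set of destabilizing curves for deformed Hermitian Yang-Mills and Z-critical equations on surfaces, Int. Math. Res. Not. IMRN (2024), arXiv:2210.06374.

\bibitem{KSD2} S. Khalid, Z. Sj\"ostr\"om Dyrefelt, Wall-chamber decompositions for generalised Monge-Amp\`ere equations, arXiv:2412.20089.

\bibitem{Lam} A. Lamari, Le c\^one k\"ahl\'erien d'une surface, J. Math. Pures Appl. (9) 78 (1999), 249--263.

\bibitem{Liu1} J. Liu, Semistable $J$-equation on K\"ahler threefold, Preprint arXiv:2608.22674.

\bibitem{Liu2} J. Liu, Finiteness of null subvarieties and optimal destabilizers for the $J$-equation, Preprint arXiv:2609.14713.

\bibitem{Shi} T. Shioda, On the Mordell-Weil lattices, Comment. Math. Univ. St. Pauli 39 (1990), 211--240.

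\bibitem{SSD} P. Sivaram, Z. Sj\"ostr\"om Dyrefelt, Finiteness and rigidity of optimal destabilizing subvarieties for the J-equation, Preprint arXiv:2608.31122.

\bibitem{SW} J. Song, B. Weinkove, On the convergence and singularities of the J-flow with applications to the Mabuchi energy, Comm. Pure Appl. Math. 61 (2008), 210--229.

\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem{Zar} O. Zariski, The theorem of Riemann-Roch for high multiples of an effective divisor on an algebraic surface, Ann. of Math. (2) 76 (1962), 560--615.

\end{thebibliography}
\end{document}
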